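# Sharp dimension bounds for finiteness of local cohomology of regular local rings at ideals containing $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a regular local ring of mixed characteristic $(0,p)$ and let $I$ be an ideal containing $p$. We prove that $H^i_I(R)$ has finitely many associated primes if $\dim R\le 8$, and finite Bass numbers if $\dim R\le 6$. Both bounds are sharp for every $p$. We construct counterexamples of the form $H^3_{(p,a,b)}(R)$ in dimensions $9$ and $7$, improving Ma's examples in dimensions $12$ and $10$. The cohomological degree and the number of generators are also the least possible.

## 1. Introduction

Huneke [Hu] and Lyubeznik [L93] asked whether local cohomology modules of a regular local ring have finitely many associated primes and finite Bass numbers. This holds if the ring contains a field or is unramified [HS, L93, L00]. For associated primes it also holds in dimension at most $4$ [Mar]. A preprint of Boix, which I know only through its citation in [Bh], treats dimension $5$.

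Ma [Ma1] showed that both properties fail for ramified rings. In residue characteristic $2$ he constructed a module $H^6_I(R)$ with infinitely many associated primes and $\dim R=12$, and one with infinite-dimensional socle and $\dim R=10$. In both examples $2\in I$. He also sketched analogues for odd $p$.

The preprint [Bh] claims examples in dimensions $6$ and $5$, but these are incorrect. The ideal used there is generated by three members of a regular system of parameters, so its only nonzero local cohomology module has exactly one associated prime. To my knowledge, Ma's examples are the best known.

**Theorem 1.** *Let $p$ be any prime.*

(a) *There are a complete regular local ring $R$ of dimension $9$, of characteristic $0$ and with residue field $\mathbb F_p$, and elements $a,b\in R$, such that $H^3_{(p,a,b)}(R)$ has infinitely many associated primes. In fact, its zeroth Bass number is infinite at infinitely many primes.*

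(b) *There are such a ring $R$ of dimension $7$ and elements $a,b\in R$ such that $H^3_{(p,a,b)}(R)$ has infinite-dimensional socle.*

**Theorem 2.** *Let $R$ be a regular local ring of mixed characteristic $(0,p)$, and let $I$ be a proper ideal containing $p$.*

(a) *If $\dim R\le 8$, then every $H^i_I(R)$ has finitely many associated primes.*

(b) *If $\dim R\le 6$, then all Bass numbers of every $H^i_I(R)$ are finite.*

Thus, for ideals containing $p$, the least dimensions in which the two properties fail are exactly $9$ and $7$. The proof of Theorem 2 uses the hypothesis $p\in I$. I do not determine whether smaller examples exist with $p\notin\sqrt I$.

The method also gives a result in every dimension.

**Theorem 3.** *Let $R$ and $I$ be as in Theorem 2, with $\dim R$ arbitrary. Then every $H^i_I(R)$ has closed support, and $H^i_I(R)=0$ for $i>\dim R-\operatorname{depth}R/I$.*

By contrast, local cohomology modules of singular rings can have nonclosed support [BM]. The second assertion is the analogue of the Peskine–Szpiro vanishing theorem. For other recent vanishing results, see [Ma2] in the unramified case and [Sch] in the ramified case.

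**Notation.** We write $M[\mathfrak a]$ for the submodule of $M$ killed by an ideal or element $\mathfrak a$, and $M/g$ for $M/gM$.

**Degree three is optimal.** This is a standard argument, valid for any nonzero ideal $I$ of any regular local ring $R$. Write $I=cI'$, where $I'=R$ or $\operatorname{ht}I'\ge2$. Since $\operatorname{Spec}R\setminus V(I)=\operatorname{Spec}R_c\setminus V(I')$, we have
$$H^0_I(R)=0,\qquad H^1_I(R)=R_c/R,\qquad H^i_I(R)=H^i_{I'}(R)_c\quad(i\ge2).\tag{1}$$
The modules $(R_c/R)[c]\cong R/c$ and $H^2_{I'}(R)[I']\cong\operatorname{Ext}^2_R(R/I',R)$ are finitely generated. So for $i\le2$, the module $H^i_I(R)$ has finitely many associated primes and finite zeroth Bass numbers. Hence neither the degree nor the number of generators in Theorem 1 can be lowered.

**Methods.** Like Ma, we combine torsion in the cohomology of a simplicial complex (compare [SW, DSZ]) with the hypersurfaces of Hartshorne [Ha] and Katzman [Ka]. The new step is to realize the complex by a codimension two arrangement in only five variables, for every $p$. The main new ingredient in Theorems 2 and 3 is the divisibility statement in Proposition 3.1.

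## 2. The examples

### 2.1. An arrangement in five variables

Cut a $2p$-gon into $2p$ triangles from its centre, and wrap its boundary $p$ times around a circle made of two edges. The result is a regular cell complex. Let $\Delta$ be its barycentric subdivision, so that
$$H^0(\Delta,\mathbb Z)=\mathbb Z,\qquad H^1(\Delta,\mathbb Z)=0,\qquad H^2(\Delta,\mathbb Z)=\mathbb Z/p.$$
Every face of $\Delta$ lies in a triangle. The link of each vertex is a connected graph: it is a circle, or a union of $p$ arcs with common endpoints.

Give the barycentre of a $(j-1)$-dimensional cell the colour $j\in\{1,2,3\}$. The vertices of any face then have distinct colours. Choose distinct positive integers $m(v)$, one for each vertex $v$ of $\Delta$.

Let $A$ be a regular local ring, and let $x=x_1,\dots,x_5$ be part of a regular system of parameters. For a face $\sigma$, possibly empty, put $\xi_j(\sigma)=x_j^{m(v)}$ if $\sigma$ has a vertex $v$ of colour $j$, and $\xi_j(\sigma)=0$ otherwise. Define
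$$P_\sigma=\big(x_4-\xi_1(\sigma)-\xi_3(\sigma),\ x_5-\xi_2(\sigma)-\xi_3(\sigma)\big)+\big(x_j: j\le 3,\ j\text{ is not a colour of }\sigma\big).$$
This ideal is generated by $5-|\sigma|$ regular parameters, where $|\sigma|$ is the number of vertices of $\sigma$. The sets $L_\sigma=V(P_\sigma)$ increase with $\sigma$, and $L_\emptyset=V(x)$. Put $I=\bigcap_{|\sigma|=3}P_\sigma$, an ideal of height two, and $Z=V(I)$.

**Proposition 2.1.** *There is an $A$-linear injection $H^5_{(x)}(A)/p\hookrightarrow H^3_I(A)$.*

*Proof.* Let $X=\operatorname{Spec}A$. For a bounded complex $\mathcal F$ of abelian sheaves on $X$, consider the $A$-modules $\Phi^i(\mathcal F)=\operatorname{Ext}^i_{\mathbb Z_X}(\mathcal F,\mathcal O_X)$. For closed $Y\subseteq X$, let $\mathbb Z_Y$ be the constant sheaf on $Y$, extended by zero. Then $\Phi^i(\mathbb Z_Y)=H^i_Y(X,\mathcal O_X)$ [SGA2, Exp. I].

If a sheaf $\mathcal F$ is supported in $Y$, then $R\mathrm{Hom}(\mathcal F,\mathcal O_X)=R\mathrm{Hom}(\mathcal F,R\underline\Gamma_Y\mathcal O_X)$. Therefore
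$$\Phi^i(\mathcal F)=0\quad\text{for }i<\operatorname{codim}Y.\tag{2}$$

Form the complex $\mathcal C$ with terms
$$\mathcal C^j=\bigoplus_{\emptyset\ne\sigma_0\subsetneq\dots\subsetneq\sigma_j}\mathbb Z_{L_{\sigma_0}}\qquad(j=0,1,2),$$
whose differential is the simplicial coboundary defined by the restriction maps. Its stalk at $\mathfrak p$ is the cochain complex of the order complex of the poset $\Delta_{\mathfrak p}=\{\sigma\neq\emptyset:\mathfrak p\in L_\sigma\}$.

*Step 1: $\Phi^i(\mathcal C)=0$ for $i\ne2$.* Filter $\mathcal C$ by $|\sigma_0|$. The piece belonging to $\sigma_0=\sigma$ is $\mathbb Z_{L_\sigma}$ tensored with the reduced cochain complex of the subdivided link of $\sigma$, shifted up by one degree.

For $|\sigma|=3,2,1$, the link is respectively empty, a nonempty finite set, or a connected graph. So this piece is quasi-isomorphic to a sum of copies of $\mathbb Z_{L_\sigma}$ in degree $3-|\sigma|$. Since $H^n_{P_\sigma}(A)=0$ for $n\neq 5-|\sigma|$, the claim follows.

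*Step 2: the stalks of $\mathcal C$.* Let $\mathfrak p\in Z$. For $\sigma,\tau\in\Delta_{\mathfrak p}$, put $\delta_j=\xi_j(\sigma)-\xi_j(\tau)$. Then
$$\delta_1\equiv\delta_2\equiv-\delta_3\pmod{\mathfrak p}.\tag{3}$$
If $\sigma$ and $\tau$ have different vertices of colour $j$, then $\delta_j$ is a unit times a positive power of $x_j$. There are three cases.

(i) If $\mathfrak p\in L_\emptyset$, then $\Delta_{\mathfrak p}$ consists of all nonempty faces. On $L_\emptyset$, the complex $\mathcal C$ is a constant complex computing $H^*(\Delta,\mathbb Z)$.

(ii) Suppose $\mathfrak p\notin L_\emptyset$ and $x_1x_2x_3\in\mathfrak p$. By (3), all $\delta_j$ lie in $\mathfrak p$. So for each $j\le3$ with $x_j\notin\mathfrak p$, all members of $\Delta_{\mathfrak p}$ have the same vertex of colour $j$. These vertices form a face $\rho$ with $\mathfrak p\in L_\rho$, and $\rho\neq\emptyset$ because $\mathfrak p\notin L_\emptyset$. Thus $\Delta_{\mathfrak p}$ has a least element and is contractible.

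(iii) Suppose $x_1x_2x_3\notin\mathfrak p$. Then $\Delta_{\mathfrak p}$ consists only of triangles, so it is discrete. If it contains two triangles $\sigma\ne\tau$, then some $\delta_j\notin\mathfrak p$, and by (3) all $\delta_j$ are nonzero. The ideal
$$P_\sigma+P_\tau=P_\sigma+(\delta_1+\delta_3,\ \delta_2+\delta_3)$$
has four generators, and adjoining $x_3$ gives an ideal with radical $(x)$. Hence $L_\sigma\cap L_\tau$ has codimension four.

It follows that $\mathcal H^1(\mathcal C)=0$ and $\mathcal H^2(\mathcal C)=\mathbb Z_{L_\emptyset}/p$. Moreover, the natural map $\mathbb Z_Z\to\mathcal G:=\mathcal H^0(\mathcal C)$ is injective, and its cokernel is supported in a closed set of codimension at least four.

*Step 3.* By (2), the map $\Phi^3(\mathcal G)\to H^3_I(A)$ is injective. Step 1 and the exact triangle $\mathcal G\to\mathcal C\to(\mathbb Z_{L_\emptyset}/p)[-2]$ give
$$\Phi^3(\mathcal G)\cong\Phi^6(\mathbb Z_{L_\emptyset}/p)\cong H^5_{(x)}(A)/p.\qquad\square$$

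### 2.2. Two hypersurfaces

Put $X=ux_1$ and $Y=vx_2$. We treat two cases together, using the polynomials of [Ka] and [Ha].

* **Case (a):** $y=(u,v,s,t)$ and $h=(X-Y)(sX-tY)$. Here $\pi\in\mathbb F_p[s,t]$ is any irreducible form of degree at least $2$.
* **Case (b):** $y=(u,v)$, $h=X-Y$ and $\pi=0$.

Let $\mathcal E=H^5_{(x)}(\mathbb F_p[[x,y]])$ and $\mathfrak q_\pi=(\pi,u,v,x)\subseteq\mathbb F_p[[x,y]]$. This ideal is prime, because the associated graded ring of its quotient is a domain. In case (a) there are infinitely many such primes.

**Lemma 2.2.** *The zeroth Bass number of $\mathcal E/h$ at $\mathfrak q_\pi$ is infinite.*

*Proof.* Let $O=\mathbb F_p[s,t]_{(\pi)}$ in case (a), and $O=\mathbb F_p$ in case (b). Put $B=O[u,v,x]$, $\mathfrak q=(\pi,u,v,x)B$ and $M=H^5_{(x)}(B/h)$. By flat base change, it suffices to show that $M[\mathfrak q]$ has infinite dimension over $B/\mathfrak q$.

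After inverting $u$ or $v$ in $B/h$, the ideal $(x)$ is generated up to radical by four elements. So $M_u=M_v=0$, and $M$ is $(u,v,x)$-power torsion.

Grade $B$ and $M$ by
$$(\deg_{x_1}-\deg_u,\ \deg_{x_2}-\deg_v,\ \deg_{x_3},\ \deg_{x_4},\ \deg_{x_5},\ \deg_u+\deg_v).$$
The monomial basis of $H^5_{(x)}(B)$ identifies the component of $M$ of degree $(-n,-n,-1,-1,-1,r)$ with the degree $r$ part of $O[X,Y]/(X^n,Y^n,h)$.

In case (b), this component is $\mathbb F_p$ for $r=n-1$.

In case (a), take $r=n\geq1$. The elements $s,t,s-t$ are units of $O$. Evaluation at $(1,1)$ and $(t,s)$ therefore identifies $(O[X,Y]/h)_n$ with $O^2$. It sends $X^n$ to $(1,t^n)$ and $Y^n$ to $(1,s^n)$, so the component is $O/(s^n-t^n)$. This module has finite length. It is nonzero for infinitely many $n$, because $s/t$ is a root of unity modulo $\pi$.

In both cases, $\Gamma_{\mathfrak q}M$ has nonzero homogeneous elements whose last degree is arbitrarily large. Each has a nonzero homogeneous multiple in $M[\mathfrak q]$, and the last degree of that multiple is no smaller. ∎

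### 2.3. Proof of Theorem 1

Let $\theta=\prod_{|\sigma|=3}\big(x_4-\xi_1(\sigma)-\xi_3(\sigma)\big)\in\mathbb Z[x]$, and put
$$R=\mathbb Z_p[[x,y]]/(p-\theta h).$$
This is a regular local ring of characteristic zero with regular parameters $x,y$. Its dimension is $9$ in case (a) and $7$ in case (b). Let $I\subseteq R$ be the ideal of §2.1. It contains $\theta$, hence $p$.

Modulo $\theta$, the element $x_4$ lies in the radical of $(x_1,x_3)$. So $\mathcal E/\theta=H^5_{(x)}(\mathbb F_p[[x,y]]/\theta)=0$. Proposition 2.1 now gives
$$\mathcal E/h=\mathcal E/\theta h=H^5_{(x)}(R)/p\ \hookrightarrow\ H^3_I(R).$$

By prime avoidance, choose $a\in I$ with $\operatorname{ht}(p,a)=2$. Then choose $b\in I$ outside every minimal prime of $(p,a)$ that does not contain $I$. The closure of $V(p,a,b)\setminus V(I)$ has codimension at least three. Applying (2) to the kernel of $\mathbb Z_{V(p,a,b)}\to\mathbb Z_{V(I)}$ gives an injection $H^3_I(R)\hookrightarrow H^3_{(p,a,b)}(R)$. Lemma 2.2 completes the proof. ∎

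## 3. A divisibility theorem

### 3.1. Results used from characteristic $p$

Let $A$ be a regular ring of characteristic $p$, with Frobenius $F$. An *$F$-module* is a module $\mathcal M$ with an isomorphism $F^*\mathcal M\cong\mathcal M$. For a submodule $L\subseteq\mathcal M$, we regard $F^*L$ as a submodule of $\mathcal M$.

A *root* is a finitely generated submodule $L$ with $L\subseteq F^*L$ and $\bigcup_eF^{e*}L=\mathcal M$. An $F$-module is *$F$-finite* if it has a root. Equivalently, it is the colimit of the system generated by a map $T\to F^*T$ with $T$ finitely generated.

* **(F1)** $F$-finite modules are stable under $F$-subquotients, extensions, base change to regular rings, inverting an element, and local cohomology. They have finitely many associated primes and finite Bass numbers. An $F$-module with zero-dimensional support is injective [L97, Theorem 1.4 and §2].
* **(F2)** Let $A$ be a power series ring over a perfect field. An $F$-finite module has finite length as an $F$-module and has a minimal root [L97, Theorems 3.2 and 3.5]. Every root generates it over the ring of differential operators [ABL, Corollary 4.4]. On local cohomology, the action of differential operators induced by the $F$-structure is the usual one [L97, §5].
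* **(F3)** If $\mathcal M$ is $F$-finite and $f\in A$, then $\operatorname{Supp}(\mathcal M/f)$ is closed [KZ, HNB]. Indeed, it is the support of the image of a root $L$, since $L_{\mathfrak p}\subseteq f\mathcal M_{\mathfrak p}$ implies $F^{e*}L_{\mathfrak p}\subseteq f^{p^e}\mathcal M_{\mathfrak p}$.
* **(F4)** Let $A$ be complete local of dimension $n$, with algebraically closed residue field. Then $H^i_{\mathfrak a}(A)=0$ in each of the following cases [PS, Ch. III]:
  * $i>n-\operatorname{depth}A/\mathfrak a$;
  * $i\ge n$ and $\dim A/\mathfrak a\ge1$;
  * $i\ge n-1$, $\dim A/\mathfrak a\ge2$, and $A/\mathfrak a$ has connected punctured spectrum.

### 3.2. Setup

Let $(R,\mathfrak m)$ and $I\ni p$ be as in Theorems 2 and 3, and let $d=\dim R$. There is a flat local map $R\to R'$ such that $R'$ is complete and regular, has maximal ideal $\mathfrak mR'$, and has algebraically closed residue field.

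Finiteness of associated primes, closedness of support and vanishing all descend along this map. It preserves dimension, depth and the Bass numbers at the maximal ideal. Bass numbers at other primes containing $I$ are handled by localizing first. So we assume from now on that $R$ is complete, with algebraically closed residue field $k$.

Map $S=W(k)[[z_1,\dots,z_d]]$ onto $R$ by sending the $z_j$ to regular parameters. The kernel contains an element
$$g=p-f,\qquad f\in(z_1,\dots,z_d).$$
Since $S/g$ is regular of dimension $d$, we have $R=S/g$. The image of $f$ in $\bar S=S/p$ is nonzero, because $p\neq0$ in $R$.

Let $J\subseteq S$ be the preimage of $I$. It contains $p$ and $f$. Put $N^i=H^i_J(S)$. There are exact sequences
$$0\to N^i/g\to H^i_I(R)\to N^{i+1}[g]\to0,\tag{4}$$
$$0\to N^i/p\to H^i_J(\bar S)\to N^{i+1}[p]\to0.\tag{5}$$

Let $\phi:S\to S$ be the lift of Frobenius with $\phi(z_j)=z_j^p$. It is faithfully flat. A *$\phi$-module* is a module $M$ with an isomorphism $\phi^*M\cong M$. Since $p\in J$, the ideals $\phi(J)S$ and $J$ have the same radical. Hence $N^i$ is a $\phi$-module.

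It is also a module over the ring $D=\bigoplus_\alpha S\cdot\partial^\alpha/\alpha!$, and $D/pD$ is the ring of differential operators of $\bar S$. Sequence (5) respects both structures. So $N^i/p$ and $N^i[p]$ are $F$-finite, and their $D$-structures are those induced by their $F$-structures. In particular,
$$\operatorname{Ass}N^i=\operatorname{Ass}N^i[p]\ \text{ is finite.}\tag{6}$$

**Proposition 3.1.** *Let $N=N^i$. There is $\nu\ge1$ such that $g$ acts surjectively on $p^\nu N$.*

*Proof.* By (F2), the chain of $F$-submodules $p^nN\cap N[p]$ is constant for $n\ge\nu$, for some $\nu\geq1$. Put $N'=p^\nu N$. It is a $\phi$-submodule and a $D$-submodule. Put $\mathcal M=N'[p]$, so that $\mathcal M\subseteq p^nN'$ for all $n$.

We first check that $N'=pN'$. If $\eta\in N'[p^{j+1}]$, write $p^j\eta=p^{j+1}\eta'$ with $\eta'\in N'$. Then $\eta-p\eta'\in N'[p^j]$, and induction on $j$ applies.

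Let $\mathfrak a=(p,f)$, and define
$$E_n=p^n\cdot N'[\mathfrak a^{n+1}]\subseteq\mathcal M .$$
Since $\phi$ is flat and $\phi^e(\mathfrak a)S=(p,f^{p^e})$, we have
$$F^{e*}E_n=p^n\cdot N'[(p,f^{p^e})^{n+1}].$$
These modules increase with $e$. As $N'$ is $f$-power torsion and $p$-divisible, their union is $p^nN'[p^{n+1}]=\mathcal M$.

Let $L$ be a minimal root of $\mathcal M$. Frobenius pullback commutes with finite intersections, so $L\cap E_n$ is also a root. Therefore $L\subseteq E_n$ for every $n$.

Write $\phi(f)=f^p+p\delta$, where $\delta\in(z_1,\dots,z_d)$. Put
$$g'=\phi(g)/(1-\delta)=p-f^p/(1-\delta).$$
Then $g'\equiv p\pmod{\mathfrak a^2}$, so $g'^n\equiv p^n\pmod{\mathfrak a^{n+1}}$. Thus $E_n\subseteq g'^nN'$, and
$$L\subseteq\bigcap_n g'^nN'.$$
This intersection is a $D$-submodule, because an operator of order $r$ maps $g'^{n+r}N'$ into $g'^nN'$. By (F2), $L$ generates $\mathcal M$ over $D$. Hence $\mathcal M\subseteq g'N'$.

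If $\eta\in N'[p^{j+1}]$, we can now write $p^j\eta=g'p^j\eta'$ with $\eta'\in N'$. Then $\eta-g'\eta'\in N'[p^j]$, and induction gives $N'=g'N'$. So $\phi^*(N'/g)\cong N'/\phi(g)=0$. Faithful flatness of $\phi$ gives $N'/g=0$. ∎

Put $Q^i=N^i/p^\nu N^i$. Proposition 3.1 says that
$$N^i/g=Q^i/g.\tag{7}$$

Call a $\phi$-module *finite* if it has a finite filtration by $\phi$-submodules whose quotients are killed by $p$ and are $F$-finite. The $p$-adic filtration shows that $Q^i$ is finite. By (F1), finite $\phi$-modules have finitely many associated primes, and they are stable under $\phi$-subquotients, extensions and local cohomology.

### 3.3. Proof of Theorem 3

Since $p$ is nilpotent on $Q^i/g$, this module has the same support as $Q^i/(p,g)=(N^i/p)/f$. That support is closed by (F3). The support of $N^{i+1}[g]$ is closed by (6). So $H^i_I(R)$ has closed support, by (4) and (7).

If $i>d-\operatorname{depth}R/I$, then $H^i_J(\bar S)=0$ by (F4). By (5), $N^i/p=0$ and $N^{i+1}[p]=0$. Thus $Q^i=0$ and $N^{i+1}=0$, so $H^i_I(R)=0$. ∎

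## 4. The support of $Q^i$, and Bass numbers

To prove Theorem 2 we may assume $\operatorname{ht}I\ge2$. Indeed, in (1) we have $p\in I'$, and $R_c/R$ has finitely many associated primes and finite Bass numbers. So from now on $\operatorname{ht}J\ge3$ in $S$.

**Lemma 4.1.** *Every prime of $\bar S$ in the support of $N^i/p$ has height at least $5$. Hence $\dim\operatorname{Supp}Q^i\le d-5$.*

*Proof.* Let $\mathfrak p\supseteq J$ be a prime whose image in $\bar S$ has height $n\le4$. Choose a flat local extension $(S',\mathfrak pS')$ of $S_{\mathfrak p}$ that is complete and regular, with algebraically closed residue field. Then $S'/p$ is regular of dimension $n$. We must show that the submodule
$$H^i_J(S')/p\subseteq H^i_J(S'/p)$$
is zero.

If $\dim S'/JS'=0$, the left side vanishes for $i\le n$ and the right side for $i>n$. Otherwise, the left side vanishes for $i\le2$, and the right side vanishes for $i\ge n$ by (F4). This leaves $i=3$ and $n=4$.

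Let $J_1,\dots,J_r$ define the closures of the connected components of the punctured spectrum of $S'/JS'$. Since $\operatorname{depth}S'=5$, the Mayer–Vietoris sequence gives $H^3_J(S')=\bigoplus_jH^3_{J_j}(S')$. If $\dim S'/J_j=1$, then $\operatorname{ht}J_j=4$ and the summand is zero. Otherwise $H^3_{J_j}(S')/p\subseteq H^3_{J_j}(S'/p)=0$ by (F4). ∎

**Proof of Theorem 2(b).** Let $\mathfrak n$ be the maximal ideal of $S$. Call a bounded complex $K$ *good* if all $H^j_{\mathfrak n}(K)$ are Artinian. If two terms of an exact triangle are good, so is the third.

By (F1), $F$-finite modules are good, and hence so is $Q^i$. The cone of $p$ on $N^i$ is also good, since its cohomology is $F$-finite. Therefore $H^j_{\mathfrak n}(N^i)[p]$ is Artinian. So $H^j_{\mathfrak n}(N^i)$ has finite-dimensional socle, and $N^i$ is good.

For any module $M$ there is an exact triangle
$$(M[g])[1]\to\operatorname{Cone}(g:M\to M)\to M/g,\tag{8}$$
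where $[1]$ denotes the shift.

Suppose $d\le6$. By Lemma 4.1, $\dim\operatorname{Supp}Q^i\le1$, so $H^{j+2}_{\mathfrak n}(Q^i[g])=0$ for all $j\ge0$. By (8) with $M=Q^i$, each $H^j_{\mathfrak n}(Q^i/g)$ is a quotient of an Artinian module. Thus $N^i/g=Q^i/g$ is good. By (8) with $M=N^i$, the module $N^i[g]$ is good.

This holds for every $i$, so $H=H^i_I(R)$ is good by (4). Since $R\mathrm{Hom}_R(k,H)=R\mathrm{Hom}_R(k,R\Gamma_{\mathfrak m}H)$, all Bass numbers of $H$ at $\mathfrak m$ are finite. By §3.2 this suffices. ∎

## 5. Associated primes

We need two lemmas. The first is a Hartshorne–Lichtenbaum theorem for $F$-finite modules.

**Lemma 5.1.** *Let $(A,\mathfrak n)$ be a complete regular local ring of characteristic $p$ with separably closed residue field, and let $\pi$ be a prime element. Let $\mathcal M$ be an $F$-finite module whose support lies in $V(\pi)$ and has dimension at most one. Then $\pi\mathcal M=\mathcal M$.*

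*Proof.* The submodule $\Gamma_{\mathfrak n}\mathcal M$ is injective, hence divisible, so we may assume it is zero. Choose $y\in\mathfrak n$ outside the associated primes of $\mathcal M$. There is an exact sequence of $F$-finite modules
$$0\to\mathcal M\to\mathcal M_y\xrightarrow{\psi}H^1_{\mathfrak n}(\mathcal M)\to0.$$
By (F1), $\mathcal M_y$ is injective, and $H^1_{\mathfrak n}(\mathcal M)\cong E^r$ where $E=H^{\dim A}_{\mathfrak n}(A)$.

The $F$-structure on $E^r$ differs from the standard one by a matrix in $\mathrm{GL}_r(A)$. The Lang map of $\mathrm{GL}_r$ is a finite étale cover, and $A$ is strictly henselian. So after a change of basis the $F$-structure is the standard one. The components $\psi_1,\dots,\psi_r:\mathcal M_y\to E$ of $\psi$ are then maps of $F$-modules.

By the snake lemma, $\mathcal M/\pi$ is the cokernel of $\mathcal M_y[\pi]\to E[\pi]^r$. Its Matlis dual is
$$K=\Big\{(a_j)\in(A/\pi)^r:\ \textstyle\sum_j a_j\psi_j\text{ vanishes on }\mathcal M_y[\pi]\Big\}.$$
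The module $\mathcal M_y[\pi]$ is injective, hence divisible, over the domain $A/\pi$. So $K$ is saturated in $(A/\pi)^r$. If $(a_j)\in K$, applying $F^*$ to lifts of the $a_j$ shows that $\sum a_j^p\psi_j$ vanishes on $\mathcal M_y[\pi^p]$. Thus $K$ is stable under taking $p$th powers of coordinates.

Suppose $K\ne0$. In $K\otimes\operatorname{Frac}(A/\pi)$, take a nonzero vector with as few nonzero coordinates as possible, and scale one coordinate to $1$. Subtracting its coordinatewise $p$th power gives zero, by minimality. So this vector $(a_j)$ lies in $\mathbb F_p^r$, and it lies in $K$ by saturation.

The $F$-module map $\sum a_j\psi_j$ then vanishes on $F^{e*}(\mathcal M_y[\pi])=\mathcal M_y[\pi^{p^e}]$ for every $e$, so it is zero. This contradicts the surjectivity of $\psi$. ∎

Now let $B$ be a regular ring of finite dimension, and let $\mathfrak c$ be a prime of height $c$. To *shrink* $B$ means to invert an element outside $\mathfrak c$. Call a bounded complex $K$ *tame* if, after shrinking, its cohomology is $\mathfrak c$-power torsion and all $\operatorname{Ext}^j_B(B/\mathfrak c,K)$ are finitely generated.

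If two terms of an exact triangle are tame, so is the third. After shrinking, a tame module $M$ has no associated prime other than $\mathfrak c$, because $\operatorname{Ass}M=\operatorname{Ass}M[\mathfrak c]$ is finite.

**Lemma 5.2.** *The cohomology modules of a tame complex are tame. Consequently, tame modules are closed under kernels, cokernels and extensions.*

*Proof.* We use generic freeness and duality. Shrink as in the definition, and let $\widehat B$ be the $\mathfrak c$-adic completion of $B$. Tensoring with $\widehat B$ changes neither the cohomology of $K$ nor the Ext modules in the definition. Put
$$\mathbb D(G)=R\Gamma_{\mathfrak c}R\mathrm{Hom}_{\widehat B}(G,\widehat B).$$
By Hartshorne's affine duality [Ha, Theorem 5.1], the bounded complexes over $\widehat B$ with $\mathfrak c$-power torsion cohomology and finitely generated $\operatorname{Ext}^j(B/\mathfrak c,-)$ are exactly the complexes $\mathbb D(G)$, where $G$ is bounded with finitely generated cohomology. Write $K=\mathbb D(G)$.

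For a finitely generated $\widehat B$-module $M$, an injective resolution of $\widehat B$ gives
$$H^j\mathbb D(M)=\varinjlim_n\operatorname{Ext}^j_{\widehat B}(M/\mathfrak c^nM,\widehat B).$$
Apply generic freeness to $\operatorname{gr}_{\mathfrak c}M$. After inverting one element of $B\setminus\mathfrak c$, all $\mathfrak c^nM/\mathfrak c^{n+1}M$ are projective over $B/\mathfrak c$. We may also arrange that $\operatorname{Ext}^j_B(B/\mathfrak c,B)=0$ for $j\ne c$. The localization of $\mathbb D(M)$ is then concentrated in degree $c$.

Do this for the finitely many nonzero modules $M=H^j(G)$. After shrinking, $H^{c-j}(K)\cong\mathbb D(H^jG)[c]$, which is tame. The last assertion follows by taking cones. ∎

**Proof of Theorem 2(a).** Let $d\le8$ and $Q=Q^i$. By (4), (6) and (7), it suffices to show that $\operatorname{Ass}(Q/g)$ is finite.

*Step 1: reduction to a generic statement.* By Lemma 4.1, $\dim\operatorname{Supp}Q\le3$. The set
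$$Y=\operatorname{Supp}(Q/g)=\operatorname{Supp}\big((Q/p)/f\big)$$
is closed by (F3). At a minimal prime of $\operatorname{Supp}Q$, the localization of $Q/p$ is an injective $\bar S$-module, hence is $f$-divisible. So $\dim Y\le2$.

Closed subsets of $\operatorname{Spec}S$ of dimension at most one are finite. It therefore suffices to prove the following claim.

> If $\mathfrak c\in Y$ and $\dim S/\mathfrak c=2$, then some open neighbourhood of $\mathfrak c$ contains no associated prime of $Q/g$ other than $\mathfrak c$.

Note that $Q_{\mathfrak c}$ has support of dimension at most one.

*Step 2: étale localization.* Let $A$ be the completion of the strict henselization of $\bar S_{\mathfrak c}$. The strict henselization is excellent and henselian, so its prime elements remain prime in $A$ [EGA, 18.9.2]. Hence there are an étale $S$-algebra $B$, a prime of $B$ over $\mathfrak c$, and elements $\pi_1,\dots,\pi_m\in B$ that become prime in $A$, such that
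$$f\equiv\pi_1\cdots\pi_m\pmod p.$$
We keep the names $\mathfrak c$ and $Q$ for this prime and for $Q\otimes_SB$.

The map $\operatorname{Spec}B\to\operatorname{Spec}S$ is flat and open, also after shrinking. So the claim follows once we show that $Q/g$ is tame over $B$.

By étaleness, $\phi$ extends to a flat Frobenius lift on $B/p^\nu$. Finite $\phi$-modules over $B/p^\nu$ therefore make sense. They have the same stability properties as before, and $Q$ is one of them. Shrink so that $B/\mathfrak c$ is regular and $\mathfrak c$ is generated by a regular sequence.

*Step 3: two facts about a finite $\phi$-module $M$ over $B/p^\nu$.*

**(α)** *If the support of $M_{\mathfrak c}$ has dimension at most one and lies in $V(\pi_j)$, then $\pi_jM=M$ after shrinking.*

Indeed, $M/\pi_j$ has the same support as $(M/p)/\pi_j$. This support is closed by (F3). It avoids $\mathfrak c$, by Lemma 5.1 applied to $(M/p)\otimes A$.

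**(β)** *If $M_{\mathfrak c}$ is supported only at $\mathfrak c$, then $M$ is tame.*

After shrinking, $M$ is $\mathfrak c$-power torsion, since $\operatorname{Ass}M$ is finite. We may assume that $M$ is $F$-finite over $\bar B=B/p$. By self-duality of the Koszul complex and change of rings, it suffices to show that the finitely many modules $\operatorname{Tor}^{\bar B}_j(B/\mathfrak c,M)$ are finitely generated after shrinking.

Take a finite projective resolution $P_\bullet$ of a root $L$ over $\bar B$, and lift $L\to F^*L$ to $P_\bullet\to F^*P_\bullet$. Reduce modulo $\mathfrak c$ and pass to the colimit. Since Frobenius is flat on $B/\mathfrak c$, this shows that each of these Tor modules is $F$-finite over the domain $B/\mathfrak c$.

Let $L'$ be a root of such a Tor module. Then $L'\subseteq F^*L'$ are finitely generated of the same rank, so they are equal after shrinking. The Tor module then equals $L'$. This proves (β).

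*Step 4: $Q/g$ is tame.* Put $w=(\pi_1\cdots\pi_m)^\nu$. Then $w\in(g,p^\nu)$, so $Q/g$ is the cokernel of $g$ on $Q/w$. By Lemma 5.2, it suffices to show that $Q/w$ is tame.

Shrink so that all associated primes of $Q$ are contained in $\mathfrak c$. By (α), we may assume that $w$ is surjective on $\Gamma_{\mathfrak c}Q$. So we may replace $Q$ by $Q/\Gamma_{\mathfrak c}Q$. The associated primes $\mathfrak p_1,\dots,\mathfrak p_l$ of $Q$ then satisfy $\operatorname{ht}(\mathfrak c/\mathfrak p_j)=1$, so they are pairwise incomparable.

Put $Q_j=\Gamma_{\mathfrak p_j}Q$. The map $\bigoplus_j Q_j\to Q$ is an isomorphism at each $\mathfrak p_j$, hence is injective. Its cokernel $T$ is tame by (β). There is an exact sequence
$$T[w]\to\bigoplus_jQ_j/w\to Q/w\to T/w\to0.$$
By Lemma 5.2, it remains to show that each $Q_j/w$ is tame.

Let $w_j$ be the product of those factors $\pi_r^\nu$ of $w$ with $\pi_r\notin\mathfrak p_j$. By (α), the other factors act surjectively on $Q_j$ after shrinking. So $Q_j/w=Q_j/w_j$. Since $w_j$ is a nonzerodivisor on $Q_j$,
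$$Q_j/w_j\cong H^1_{(w_j)}(Q_j)[w_j].$$
The finite $\phi$-module $H^1_{(w_j)}(Q_j)$ is supported in $V(\mathfrak p_j+(w_j))$, so it is tame by (β). By Lemma 5.2, the kernel of $w_j$ on it is tame as well. This completes the proof. ∎
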